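\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,algorithm,algorithmic}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks[1]

\begin{document}
\title{Secret-Key Generation in Many-to-One Networks: A Short Proof for Any Optimal Reconciliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the problem in which several agents each establish a secret key with a base station, using correlated observations and a public channel. Chou and Yener determined the key rate that each coalition of agents can guarantee, and achieved the whole core of the resulting game with polar codes and hash functions. A short proof of their coding theorem is given here. It rests on one observation: if the public messages are no longer than the base station needs for decoding, then the existence of the decoder already bounds what they reveal about every group of agents. Secrecy then follows from two elementary inequalities and Hoeffding's bound, without any use of the structure of the code. The scheme remains explicit and strongly secret, needs one block and one round of reconciliation, and applies to all finite alphabets.
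\end{abstract}

\section{Introduction}

When several terminals draw keys from one correlated source, a public message from one of them may compromise the keys of the others. This issue is absent from two-party key generation \cite{Maurer93,AC93}, but is central to the many-to-one model of Lai and Huie \cite{LH13}, where agents observing $X_1,\dots,X_L$ each want a key shared with a base station observing $X_0$.

Chou and Yener \cite{CY19} analyzed this model as a coalitional game. Their results depend on a coding theorem \cite[Theorems 3 and 4]{CY19}: an explicit scheme achieves all rates such that $\sum_{l\in\cT}R_l\leq I(X_\cT;X_0)$ for every group $\cT$ of agents, and a conditional version holds for coalitions that must hide their keys from the remaining agents. In this paper, we give a simpler proof of that theorem and recover from it the value and the core of the game.

The scheme is reconciliation followed by hashing. The difficulty is to show that \emph{each} group $\cT$ keeps enough uncertainty given \emph{all} the public messages, since subtracting their total length loses too much. In \cite{CY19}, a Shannon entropy bound is derived from the structure of polar codes. It is turned into a min-entropy bound by repetition over many blocks, which calls for a second round of reconciliation and for conditioning on two auxiliary events. A later treatment of the same difficulty uses exponentially many nested binnings \cite[Theorem 3]{Chou21}. There are also proofs that give no explicit code. The region of the grand coalition was obtained by Zhang \emph{et al.} \cite{ZLLS17}, and strong secrecy for related models is proved by random binning in \cite{Zhou20} and \cite[Theorem 1]{Chou21}. The last two proofs impose decodability and uniformity constraints on auxiliary message rates, which must then be eliminated.

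Our contributions are as follows. (i) We remove the difficulty with a one-shot inequality, Lemma~\ref{lem:dec}, that uses only the number of possible transcripts and the existence of a decoder. (ii) We deduce the coding theorem for all coalitions at once, and for any rate-optimal reconciliation with error probability $o(1/N)$. The argument has no block repetition, auxiliary rates, or time sharing, and it bounds mutual information directly. (iii) We extend the explicit scheme from prime-size alphabets to all finite alphabets.

Our other inequality, Lemma~\ref{lem:hash}, is a variant of known results. Sorting hash collisions by the set of users whose inputs agree is the idea behind the distributed leftover hash lemma \cite{Wull07,CY19} and its relatives \cite{YAG14,Zhou20}, and bounding Shannon entropy through collisions is the method of \cite{BBCM95,Hayashi11}. The proof of Lemma~\ref{lem:dec} resembles information-spectrum converses for source coding \cite{Han03}; we have not found it used for this purpose. Both lemmas are proved in full. The only coding theorem we import is Ar{\i}kan's \cite{Arikan10}, which supplies an efficient reconciliation and plays no part in the secrecy analysis.

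Section~\ref{sec:ps} sets up the problem and Section~\ref{sec:game} treats the game. Section~\ref{sec:main} states and proves the coding theorem, and does not rely on Section~\ref{sec:game}. Section~\ref{sec:ext} gives an extension, and Section~\ref{sec:concl} concludes.

\section{Problem Statement}\label{sec:ps}

Notation: Logarithms are in base $2$, and all random variables take finitely many values. Let $\cL\triangleq\{1,\dots,L\}$. For $\cT\subseteq\cL$, we write $\cT^c\triangleq\cL\setminus\cT$, $X_\cT\triangleq(X_l)_{l\in\cT}$, and $\cT_{<l}\triangleq\{k\in\cT:k<l\}$. For rates and lengths, a set subscript denotes a sum, as in $R_\cT\triangleq\sum_{l\in\cT}R_l$. We write $p(U|W)$ for the random variable $p_{U|W}(U|W)$, and $\one_G$ for the indicator of an event $G$.

\subsection{Secret-key generation by a coalition}

Consider $N$ independent copies of a source $(X_\cL,X_0,Z)$ with known distribution. Agent $l$ observes $X_l^N$, the base station observes $X_0^N$, and an eavesdropper observes $Z^N$. The main setting of \cite{CY19} has $Z$ constant, while its extension to clearance levels \cite[Section VI]{CY19} has a general $Z$. A coalition $\cS\subseteq\cL$ must hide its keys from
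\[
Z_\cS\triangleq(X_{\cS^c},Z).
\]

\begin{defn}
In a strategy for $\cS$, the agents of $\cS$ and the base station exchange public messages, possibly interactively and with private randomness, producing a transcript $\Pi$. Agent $l\in\cS$ then computes a key $K_l\in\{0,1\}^{r_l}$, and the base station computes an estimate $\widehat K_\cS$ of $K_\cS$.
\end{defn}

\begin{defn}
A tuple $(R_l)_{l\in\cS}$ is achievable by $\cS$ if there is a sequence of strategies with $N\to\infty$, $r_l/N\to R_l$, and
\begin{align}
\Prob[\widehat K_\cS\neq K_\cS]&\to0 &&\text{(Reliability)},\label{eq:rel}\\
I(K_\cS;\Pi,Z_\cS^N)&\to0 &&\text{(Secrecy)},\label{eq:sec}\\
r_\cS-H(K_\cS)&\to0 &&\text{(Uniformity)}.\label{eq:uni}
\end{align}
\end{defn}

The left-hand sides of \eqref{eq:sec} and \eqref{eq:uni} are nonnegative, so both conditions hold if and only if their sum
\begin{equation}\label{eq:Delta}
\Delta\triangleq r_\cS-H(K_\cS|\Pi,Z_\cS^N)
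\end{equation}
tends to $0$.

\subsection{The coalitional game}

The game of \cite{CY19} is defined for sources such that
\begin{equation}\label{eq:ci}
X_1,\dots,X_L,Z\text{ are independent given }X_0.
\end{equation}
The value $v(\cS)$ is the supremum of the sum-rates achievable by $\cS$. This is what $\cS$ can guarantee against the worst behavior of the other agents, which is to publish their observations. The core $\mathcal C(v)$ consists of the tuples with $R_\cL=v(\cL)$ and $R_\cS\geq v(\cS)$ for all $\cS$. The game is convex if $v(\cS\cup\{l\})-v(\cS)$ is nondecreasing in $\cS\subseteq\cL\setminus\{l\}$.

\section{Game Analysis}\label{sec:game}

We assume \eqref{eq:ci} in this section and recover \cite[Theorems 1 and 2]{CY19}. We use one consequence of \eqref{eq:ci}: for $l\notin\cT$,
\begin{equation}\label{eq:mono}
I(X_l;X_0|X_\cT,Z)=H(X_l|X_\cT,Z)-H(X_l|X_0),
\end{equation}
which is nonincreasing in $\cT$.

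\begin{thm}\label{thm:value}
For every $\cS\subseteq\cL$, $v(\cS)=I(X_\cS;X_0|Z_\cS)$.
\end{thm}

\begin{proof}
Achievability is Corollary~\ref{cor:sum} below. The converse is the argument of \cite{Maurer93,AC93}. Let $P$ consist of $X_\cS^N$ and the agents' randomness, and $Q$ of $X_0^N$ and the base station's randomness. By \eqref{eq:rel}--\eqref{eq:uni} and Fano's inequality,
\begin{align*}
r_\cS&\leq I(K_\cS;\widehat K_\cS|\Pi,Z_\cS^N)+o(N)\\
&\leq I(P;Q|\Pi,Z_\cS^N)+o(N)\\
&\leq I(P;Q|Z_\cS^N)+o(N)\\
&=NI(X_\cS;X_0|Z_\cS)+o(N).
\end{align*}
The third inequality holds because each message is a function of the earlier ones and of either $P$ or $Q$, so conditioning on it cannot increase the mutual information.
\end{proof}

\begin{thm}\label{thm:core}
Let $f(\cS)\triangleq I(X_\cS;X_0|Z)$. The game is convex, and its core is the set of tuples such that, for all $\cS\subseteq\cL$,
\begin{equation}\label{eq:core}
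f(\cS)-I(X_\cS;X_{\cS^c}|Z)\leq R_\cS\leq f(\cS).
\end{equation}
\end{thm}

\begin{proof}
By the chain rule, $v(\cS)=f(\cL)-f(\cS^c)$. Hence, $v(\cS\cup\{l\})-v(\cS)=I(X_l;X_0|X_{\cS^c\setminus\{l\}},Z)$, and convexity follows from \eqref{eq:mono}. By \eqref{eq:ci}, $f(\cS)=I(X_\cS;X_0,X_{\cS^c}|Z)$, so the lower bound in \eqref{eq:core} equals $v(\cS)$. For $\cS=\cL$, \eqref{eq:core} says that $R_\cL=v(\cL)$. Given this equality, $R_\cS\leq f(\cS)$ is equivalent to $R_{\cS^c}\geq v(\cS^c)$.
\end{proof}

\section{How to Achieve the Core with Any Optimal Reconciliation}\label{sec:main}

We first specify what is required of the reconciliation.

\begin{defn}
A reconciliation for $\cS$ is a public exchange with a transcript $A$ that takes at most $M$ values, together with a decoder $g$. A sequence of reconciliations is \emph{optimal} if
\begin{align}
\log M&\leq NH(X_\cS|X_0)+o(N),\label{eq:len}\\
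\epsilon\triangleq\Prob[g(A,X_0^N)\neq X_\cS^N]&=o(1/N).\label{eq:err}
\end{align}
\end{defn}

\begin{thm}\label{thm:main}
Let $\cS\subseteq\cL$ be such that $X_\cS-X_0-Z_\cS$ is a Markov chain. Any optimal reconciliation, followed by Algorithm~\ref{alg:pa}, achieves every tuple in
\[
\cR_\cS\triangleq\bigl\{R\in\mathbb R_+^{\cS}:R_\cT\leq I(X_\cT;X_0|Z_\cS),\ \forall\cT\subseteq\cS\bigr\}.
\]
Algorithm~\ref{alg:rec} is an optimal reconciliation. With it and Toeplitz hash functions, the scheme runs in $O(N\log N)$ arithmetic operations.
\end{thm}

When $\cS=\cL$ and $Z$ is constant, the Markov chain holds for every source, and we obtain \cite[Theorem 3]{CY19}. Under \eqref{eq:ci}, it holds for every $\cS$, and we obtain \cite[Theorem 4]{CY19} and its version with an eavesdropper.

\begin{cor}\label{cor:sum}
Under \eqref{eq:ci}, each coalition $\cS$ achieves the sum-rate $I(X_\cS;X_0|Z_\cS)$. The core is nonempty and all its points are achievable.
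\end{cor}

\begin{proof}
For $l\in\cS$, let $R_l\triangleq I(X_l;X_0|X_{\cS_{<l}},Z_\cS)$. These rates sum to $I(X_\cS;X_0|Z_\cS)$. They lie in $\cR_\cS$ because, by \eqref{eq:mono},
\[
R_\cT\leq\sum_{l\in\cT}I(X_l;X_0|X_{\cT_{<l}},Z_\cS)=I(X_\cT;X_0|Z_\cS).
\]
This completes the proof of Theorem~\ref{thm:value}. By the proof of Theorem~\ref{thm:core}, $\mathcal C(v)=\{R\in\cR_\cL:R_\cL=f(\cL)\}$, and this set contains the tuple just constructed for $\cS=\cL$.
\end{proof}

\subsection{Coding Scheme}

The reconciliation uses the following published result.

\begin{lem}[Ar{\i}kan {\cite[Theorem 2 and Section III]{Arikan10}}]\label{lem:polar}
Let $(B,Y)$ be a memoryless source with $B$ binary, let $N$ be a power of $2$, and let $U^N$ be the polar transform of $B^N$. Let $\zeta_i\geq0$ be the Bhattacharyya parameter of $U_i$ given $(U^{i-1},Y^N)$.
\begin{enumerate}
\item For fixed $\rho>H(B|Y)$ and $\beta<1/2$, the $\zeta_i$ other than the $\lceil N\rho\rceil$ largest sum to $O(2^{-N^\beta})$.
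\item If $\mathcal H$ indexes the $|\mathcal H|$ largest $\zeta_i$, successive cancellation recovers $B^N$ from $Y^N$ and $(U_i)_{i\in\mathcal H}$ with error probability at most $\sum_{i\notin\mathcal H}\zeta_i$. Encoding and decoding take $O(N\log N)$ operations.
\end{enumerate}
\end{lem}

We take $\mathcal H\triangleq\{i:\zeta_i>N^{-3}\}$, computed offline, and call $(U_i)_{i\in\mathcal H}$ the \emph{polar message} of $B$ given $Y$. It is a function of $B^N$ alone. By Lemma~\ref{lem:polar}, it has at most $NH(B|Y)+o(N)$ bits and is decoded with error probability at most $N^{-2}$.

Write each $X_l$, $l\in\cS$, as a binary string of fixed length, and list all these bits as $B_1,\dots,B_m$.

\begin{algorithm}
\caption{Reconciliation}\label{alg:rec}
\begin{algorithmic}[1]
\FOR{$k=1,\dots,m$}
\STATE The agent holding $B_k^N$ publishes the polar message of $B_k$ given $(X_0,B_1,\dots,B_{k-1})$
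\STATE The base station decodes $B_k^N$, using $X_0^N$ and its estimates of $B_1^N,\dots,B_{k-1}^N$
\ENDFOR
\end{algorithmic}
\end{algorithm}

A random function $F$ with values in $\{0,1\}^r$ is \emph{two-universal} \cite{CW79} if $\Prob[F(x)=F(x')]\leq2^{-r}$ whenever $x\neq x'$. Multiplication by a uniform binary Toeplitz matrix has this property \cite{MNT93}. It is a convolution, so it takes $O(N\log N)$ arithmetic operations on inputs of $O(N)$ bits. The lengths $r_l$ in Algorithm~\ref{alg:pa} are set in \eqref{eq:par}.

\begin{algorithm}
\caption{Privacy amplification}\label{alg:pa}
\begin{algorithmic}[1]
\STATE Each agent $l\in\cS$ draws a two-universal $F_l$ with $r_l$ output bits, independently of everything else
\STATE Agent $l$ publishes $F_l$ and sets $K_l\triangleq F_l(X_l^N)$
\STATE The base station applies each $F_l$ to its estimate of $X_l^N$
\end{algorithmic}
\end{algorithm}

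\subsection{Coding Scheme Analysis}

\subsubsection{Reconciliation Analysis}
By the chain rule, Algorithm~\ref{alg:rec} sends at most $NH(X_\cS|X_0)+o(N)$ bits. A union bound over the first $k$ at which decoding fails gives $\epsilon\leq mN^{-2}$. The algorithm is therefore optimal. For any optimal reconciliation, \eqref{eq:err} implies \eqref{eq:rel}.

\subsubsection{Privacy Amplification Analysis}
It remains to show that $\Delta\to0$. We use two lemmas on arbitrary random variables. The first reduces the task to bounding one collision probability for each group of agents.

\begin{lem}\label{lem:hash}
Let $\bX=(\bX_l)_{l\in\cJ}$ and $W$ be random variables and $G$ an event. Let $F=(F_l)_{l\in\cJ}$ be independent of $(\bX,W,\one_G)$, where the $F_l$ are independent and two-universal with $r_l$ output bits. Then $K\triangleq(F_l(\bX_l))_{l\in\cJ}$ satisfies
\begin{multline*}
r_\cJ-H(K|W,F)\\
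\leq r_\cJ\,\Prob[G^c]+2\sum_{\emptyset\neq\cT\subseteq\cJ}2^{r_\cT}\,\Exp[\one_G\,p(\bX_\cT|W)].
\end{multline*}
\end{lem}
\begin{proof}
See Appendix~\ref{app:hash}.
\end{proof}

The second bounds these collision probabilities by means of the decoder.

\begin{lem}\label{lem:dec}
Let $\bX=(\bX_l)_{l\in\cS}$, $\bY$, $\bZ$, and $A$ be random variables, where $A$ takes at most $M$ values. Let $\cT\subseteq\cS$, $\gamma\in\mathbb R$, and let $g$ be a function. If $G$ is an event on which
\begin{equation}\label{eq:good}
g(A,\bY)=\bX\quad\text{and}\quad p(\bX,\bY|\bZ)\leq2^{-\gamma}p(\bY|\bX_\cT,\bZ),
\end{equation}
then $\Exp[\one_G\,p(\bX_\cT|A,\bZ)]\leq M2^{-\gamma}$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:dec}.
\end{proof}

Fix $R\in\cR_\cS$. Write $h\triangleq H(X_\cS|X_0)$ and $I_\cT\triangleq I(X_\cT;X_0|Z_\cS)$, and set
\begin{equation}\label{eq:par}
\begin{aligned}
\delta&\triangleq\max\{N^{-1/4},\,N^{-1}\log M-h\},\\
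r_l&\triangleq\max\{0,\lfloor N(R_l-3\delta)\rfloor\},\\
\gamma_\cT&\triangleq N(I_\cT+h-\delta).
\end{aligned}
\end{equation}
By \eqref{eq:len}, $\delta\to0$, so $r_l/N\to R_l$. Let $\cJ\triangleq\{l\in\cS:r_l>0\}$; the other agents have empty keys. For nonempty $\cT\subseteq\cJ$, we have $r_\cT\leq N(I_\cT-3\delta)$. Since $\log M\leq N(h+\delta)$,
\begin{equation}\label{eq:gap}
2^{r_\cT}M2^{-\gamma_\cT}\leq2^{-N\delta}.
\end{equation}

Take $(\bX,\bY,\bZ)\triangleq(X_\cS^N,X_0^N,Z_\cS^N)$, and let $G$ be the event that \eqref{eq:good} holds with $\gamma=\gamma_\cT$ for every $\cT\subseteq\cS$. The variable
\[
\log\frac{p(\bY|\bX_\cT,\bZ)}{p(\bX,\bY|\bZ)}
\]
is a sum of $N$ independent, identically distributed, bounded terms, each with mean
\begin{multline}\label{eq:mean}
H(X_\cS,X_0|Z_\cS)-H(X_0|X_\cT,Z_\cS)\\
=I_\cT+H(X_\cS|X_0,Z_\cS)=I_\cT+h,
\end{multline}
where the last equality is the Markov chain. By Hoeffding's inequality \cite{Hoeffding63}, the sum falls below $\gamma_\cT$ with probability at most $e^{-cN\delta^2}$, where $c>0$ depends only on the source. Hence,
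\begin{equation}\label{eq:bad}
\Prob[G^c]\leq\epsilon+2^Le^{-c\sqrt N}=o(1/N).
\end{equation}
The transcript $\Pi$ consists of $A$ and the hash functions. We apply Lemma~\ref{lem:hash} to $\bX_\cJ$ with $W\triangleq(A,\bZ)$ and obtain
\begin{subequations}
\begin{align}
\Delta&\leq r_\cS\,\Prob[G^c]+2\sum_{\emptyset\neq\cT\subseteq\cJ}2^{r_\cT}M2^{-\gamma_\cT}\label{eq:f1}\\
&\leq r_\cS\,\Prob[G^c]+2^{L+1}2^{-N^{3/4}},\label{eq:f2}
\end{align}
\end{subequations}
where \eqref{eq:f1} uses Lemma~\ref{lem:dec} and \eqref{eq:f2} uses \eqref{eq:gap}. Since $r_\cS=O(N)$, \eqref{eq:bad} gives $\Delta\to0$. This proves Theorem~\ref{thm:main}.

\begin{rem}
For binary alphabets, our scheme is that of \cite{CY19} with one block and without the second round, up to the threshold that defines $\mathcal H$. Theorem~\ref{thm:main} also covers the two-round protocol \cite[Algorithm 2]{CY19} itself. With $b$ blocks of length $N$, its first round sends $Nh+o(N)$ bits per block. For fixed $N$, its second round is a polar source code with error probability $o(1/b)$. The length of that code per block tends to the entropy of $X_\cL^N$ given its first-round estimate, which is $o(N)$ by Fano's inequality. The protocol is thus optimal at length $Nb$ when $b$ grows fast enough with $N$.
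\end{rem}

\section{Extension to Several Eavesdroppers}\label{sec:ext}

Neither the reconciliation nor the lengths $r_l$ in \eqref{eq:par} depend on $Z$. One scheme is therefore secure against each of finitely many eavesdroppers, provided that each satisfies the Markov chain and that $R$ lies in the region of each. The hash functions can also be fixed in advance. Indeed, the sum of the quantities $\Delta$ over the eavesdroppers is an average over $F$, so some realization of $F$ does at least as well.

For example, take $\cS=\cL$, let $X_0$ be the pooled observations of a set of participants, and let $Z$ range over the observations of its proper subsets. The Markov chain holds because $Z$ is a function of $X_0$. This yields the inner bound for all-or-nothing distributed secret sharing in \cite[Theorem 3]{Chou21}, with an explicit scheme and no nested binning.

\section{Concluding Remarks}\label{sec:concl}

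We have proved the coding theorem of \cite{CY19}, with its consequences for the value and the core of the game, from the length and the error probability of the reconciliation alone. The reason that this suffices can be read from \eqref{eq:mean}. Subtracting the length of the transcript from the entropy of a group $\cT$ would leave the rate $H(X_\cT|Z_\cS)-h$, which is short of $I_\cT$ by $H(X_{\cS\setminus\cT}|X_\cT,X_0)$. But the transcript must spend that rate on describing the other agents' observations to the base station, and Lemma~\ref{lem:dec} recovers it. The argument does not determine the value function when \eqref{eq:ci} fails, a question raised in \cite{CY19}.

\appendices

\section{Proof of Lemma~\ref{lem:hash}}\label{app:hash}

Let $t\triangleq2^{r_\cJ}p(K|W,F)$, so that $\Exp[\log t]=r_\cJ-H(K|W,F)$. Since $F$ is independent of $(\bX,W)$,
\[
t=2^{r_\cJ}\sum_{\bx}p(\bx|W)\prod_{l\in\cJ}\one_{\{F_l(\bx_l)=F_l(\bX_l)\}}.
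\]
Fix $(\bX,W,\one_G)$ and average over $F$. If $\bx$ agrees with $\bX$ exactly on the indices in $\cT$, the product has mean at most $2^{-r_{\cJ\setminus\cT}}$. These $\bx$ have total weight at most $p(\bX_\cT|W)$, or at most $1$ if $\cT=\emptyset$. Hence,
\begin{equation}\label{eq:coll}
\Exp[t-1\mid\bX,W,\one_G]\leq\sum_{\emptyset\neq\cT\subseteq\cJ}2^{r_\cT}p(\bX_\cT|W).
\end{equation}
Using $\log t\leq r_\cJ$ on $G^c$ and $\log t\leq(t-1)\log e$ on $G$, we get
\[
\Exp[\log t]\leq r_\cJ\,\Prob[G^c]+(\log e)\,\Exp[\one_G(t-1)].
\]
The lemma follows from \eqref{eq:coll} and $\log e<2$.

\section{Proof of Lemma~\ref{lem:dec}}\label{app:dec}

Fix values $(a,\bx_\cT,\bz)$ of positive probability. For each $\by$, the event $G\cap\{A=a,\bX_\cT=\bx_\cT,\bY=\by\}$ forces $\bX=g(a,\by)$. By \eqref{eq:good}, its probability given $\bZ=\bz$ is therefore either zero or at most
\[
p(g(a,\by),\by|\bz)\leq2^{-\gamma}p(\by|\bx_\cT,\bz).
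\]
Summing over $\by$ gives
\[
\Prob[G,A=a,\bX_\cT=\bx_\cT\mid\bZ=\bz]\leq2^{-\gamma}.
\]
Consequently,
\begin{align*}
\Exp[\one_G\,p(\bX_\cT|A,\bZ)\mid\bZ=\bz]
&\leq2^{-\gamma}\sum_a\sum_{\bx_\cT}p(\bx_\cT|a,\bz)\\
&\leq M2^{-\gamma},
\end{align*}
where the sums run over values of positive probability given $\bZ=\bz$. Averaging over $\bz$ proves the lemma.

\end{document}
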